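# Polyharmonic hypersurfaces in space forms without the constant scalar curvature hypothesis

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Throughout, r ≥ 3, manifolds are connected and without boundary, and N^{m+1}(c) is a space form. A hypersurface has unit normal η, shape operator A and mean curvature H = (tr A)/m. We write S = |A|², and CMC means that H is constant.

Montaldo, Oniciuc and Ratto [MOR] proved that a non-minimal CMC hypersurface **with S constant** is r-harmonic if and only if
$$S^2-cmS-(r-2)cm^2H^2=0 .$$
In particular, none exists when c ≤ 0.

As far as I know, the hypothesis on S has been removed only for r = 3. This was done for surfaces in [MOR] and, after work of Chen and Guan [CG], in all dimensions for c ≠ 0 by Fu and Yang [FY]. For r = 3 and c = 0, see [M2, FY].

Maeta [M1] conjectured that every r-harmonic submanifold of ℝⁿ is minimal. The analogue for r = 2 holds for proper immersions [AM] and for hypersurfaces [FHY, W]. For r ≥ 3, Fu, Luo and Yang [FLY] recently found incomplete counterexamples in every dimension m ≥ 3. They leave open the complete case and the case of surfaces in ℝ³. The earlier results for complete submanifolds [MNU, NU] assume integrability conditions.

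Our first two theorems remove the hypothesis on S. Theorem A is purely local.

**Theorem A.** *For every r ≥ 3 and every c, a non-minimal CMC r-harmonic surface in N³(c) has constant principal curvatures. Hence none exists if c ≤ 0. In the unit sphere 𝕊³, these surfaces are exactly the open parts of*

- *the sphere 𝕊²(1/√r), and*
- *for r ≥ 5, the torus 𝕊¹(R₁)×𝕊¹(R₂) with R₁²+R₂² = 1 and R₁²R₂² = 1/r.*

This proves Conjectures 1 and 2 of [MOR] for CMC r-harmonic surfaces of every order.

**Theorem B.** *Let M^m be a non-minimal CMC r-harmonic hypersurface in N^{m+1}(c).*

1. *If the closed geodesic ball B(p,ρ) is compact, then |A|(p) ≤ C(m,r)(ρ⁻¹+|c|^{1/2}). Consequently, for all m and r, every complete CMC r-harmonic hypersurface of ℝ^{m+1} is minimal.*
2. *If r = 4 and M is compact, then c > 0 and S is constant.*

The third theorem removes both hypotheses of [MOR] in Euclidean space.

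**Theorem C.** *An r-harmonic isometric immersion x: M^m → ℝⁿ is minimal in each of the following cases.*

1. *x is a proper map.*
2. *M is complete and its Ricci curvature is bounded below.*
3. *M is a complete surface in ℝ³.*

By [FLY], the global hypotheses in parts 1 and 2 cannot simply be dropped. I do not settle the analogue of Theorem A for m ≥ 3 and r ≥ 4 beyond what Theorem B gives.

## 2. Preliminaries

Put k = r−1 ≥ 2. Let Δ = div grad, and let L = −tr ∇² be the rough Laplacian on vector fields along the immersion. In ℝⁿ, r-harmonicity means Δ^r x = 0. In general, with τ the tension field, the equation is [M1; MOR, §2]
$$L^k\tau-\sum_l R^N(L^{k-1}\tau,e_l)e_l-\sum_{i+j=k-2}\sum_l R^N(\nabla_{e_l}L^i\tau,L^j\tau)e_l=0 .$$

On a CMC hypersurface, τ = mHη and Lη = Sη. Put V_j = L^jη and div V = Σ⟨∇_{e_l}V,e_l⟩. For H ≠ 0 the equation becomes
$$V_k-c\,(mV_{k-1}-V_{k-1}^\top)-cmH\sum_{i+j=k-2}\big(\nabla_{V_j^\top}V_i-(\operatorname{div}V_i)V_j\big)=0. \tag{1}$$
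Let 𝒩 be the η-component of the left side. It is also defined when H = 0, and the condition 𝒩 = 0 is invariant under rescaling the ambient metric. If S is constant, then
$$\mathcal N=S^{k-2}\big(S^2-cmS-(r-2)cm^2H^2\big). \tag{2}$$

All balls are closed. We use the standard point-selection lemma.

**Lemma 1.** *Let f ≥ 0 be continuous on a space with a continuous pseudometric. Suppose f(p₀) > 0 and B(p₀,2R/f(p₀)) is compact. Then there is a point p with f(p) ≥ f(p₀) such that B(p,R/f(p)) is compact and f ≤ 2f(p) on it.*

*Proof.* If p_i fails, choose p_{i+1} ∈ B(p_i,R/f(p_i)) with f(p_{i+1}) > 2f(p_i). All these balls lie in the given compact ball, where f is bounded. So the process stops. ∎

## 3. Proof of Theorem A

We show that a CMC surface with H ≠ 0 and 𝒩 = 0 has constant S. The equation first forces a local surface to extend to a complete one. It then prevents the complexified metric from having zeros, and Liouville's theorem finishes the proof.

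### 3.1. Complex notation

CMC surfaces are real analytic. Write the metric as 2E|dz|² with E = e^u. Let Q = ⟨A∂_z,∂_z⟩, which is holomorphic. We treat w = z̄ as an independent variable and write $Q^*(w)=\overline{Q(\bar w)}$. With κ = H²+c, the Gauss equation and the formula for S are
$$u_{zw}=QQ^*/E-\kappa E,\qquad S=2H^2+2QQ^*/E^2. \tag{3}$$
For V = fη+a∂_z+b∂_w, written (f,a,b), we have
$$\begin{aligned}\nabla_zV&=(f_z+Qa+HEb,\ \ a_z+u_za-Hf,\ \ b_z-Qf/E),\\ \nabla_wV&=(f_w+HEa+Q^*b,\ \ a_w-Q^*f/E,\ \ b_w+u_wb-Hf).\end{aligned} \tag{4}$$
Moreover, L = −E⁻¹(∇_z∇_w+∇_w∇_z), and div V is the second entry of ∇_zV plus the third entry of ∇_wV.

### 3.2. A double zero of E is an obstruction

**Lemma 2.** *Let ℛ be a ℂ-algebra of meromorphic germs in (z,w), closed under ∂_z and ∂_w. Let t ∈ ℛ be a non-unit such that t_z, t_w, Q, Q\* and E/t² are units of ℛ. If (3) holds, then 𝒩 ≠ 0.*

*Proof.* Write O(tⁿ) for an element of tⁿℛ. We have u_z = 2t_z/t+O(1), and likewise for u_w. So (3) gives
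$$QQ^*/E=-2t_zt_w\,t^{-2}+O(t^{-1}).$$
For constants F, P, P′, write V ∼ [F,P,P′]_n if
$$f=Ft^{-n}+O(t^{1-n}),\quad a=-P\frac{t_z}{Q}t^{-n-1}+O(t^{-n}),\quad b=-P'\frac{t_w}{Q^*}t^{-n-1}+O(t^{-n}).$$
Then (4) gives
$$\begin{aligned}-t_z^{-1}\nabla_zV&\sim[\,nF+P,\ (n-1)P,\ 2F+(n+1)P'\,]_{n+1},\\ -t_w^{-1}\nabla_wV&\sim[\,nF+P',\ 2F+(n+1)P,\ (n-1)P'\,]_{n+1}.\end{aligned}$$
Derivatives of unit factors affect only the error terms. Let ω be the unit −2t_zt_wt²/E. If V ∼ [F,P,P]_n, it follows that ω⁻¹LV ∼ [F̂,P̂,P̂]_{n+4}, where
$$\hat F=(n^2+n+2)F+2(n+1)P,\qquad \hat P=2nF+n(n+1)P .$$
Since η ∼ [1,0,0]₀, induction gives ω^{-j}V_j ∼ [F_j,P_j,P_j]_{4j} with F_j > 0 and P_j ≥ 0.

In the normal component of (1), the second term is O(t^{4−4k}) and the sum is O(t^{6−4k}). Hence t^{4k}𝒩 = F_kω^k+O(t). This is nonzero because t is not a unit. ∎

**Corollary 3.** *A minimal surface in ℝ³ with 𝒩 = 0 is planar.*

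*Proof.* Near a non-flat point, use the stereographic projection of the Gauss map as the coordinate z. Then
$$E=\tfrac12\,Q(z)Q^*(w)(1+zw)^2,\qquad \eta\parallel\big(z+w,\,-i(z-w),\,zw-1\big). \tag{5}$$
Let ℛ be the ring of finite sums Σf_i(z)g_i(w), where f_i and g_i are meromorphic germs of one variable. Every nonzero germ of one variable is a unit. The element t = 1+zw is not a unit, because the functions z ↦ 1/(1+zw) for distinct w are linearly independent. So Lemma 2 applies. ∎

This step uses m = 2: the minimal cone in ℝ⁴ over the Clifford torus satisfies Δ²η = 0.

### 3.3. Extension to a complete surface

Call a coordinate centred at p *normal* if u(z,0) = u(0,w) = 0. This is Bochner's normalisation. It is obtained from any centred coordinate as E(0,0)^{-1/2}∫₀^z E(ζ,0)dζ, and it is unique up to rotation. In a normal coordinate, set
$$\Phi(p)=\max\big\{|H|,\ |c|^{1/2},\ |Q^{(i)}(0)|^{1/(i+1)}\ (0\le i<k)\big\}.$$
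This quantity scales as an inverse length.

**Lemma 4.** *There is δ₀ = δ₀(k) > 0 with the following property. If 𝒩 = 0 and Φ(p) ≤ δ₀, then Q and u extend holomorphically to the unit disc 𝔻 and to 𝔻² respectively, with |Q|, |u| ≤ 1.*

*Proof.* Let 𝒫_{i,j} be the ring of polynomials in H, c, E^{±1} and the variables
$$Q,\dots,Q^{(i)},\quad \partial_zu,\dots,\partial_z^iu,\quad Q^*,\dots,Q^{*(j)},\quad \partial_wu,\dots,\partial_w^ju. \tag{6}$$
Eliminate mixed derivatives of u by (3). Then ∇_z maps 𝒫_{i,j}³ to 𝒫_{i+1,j}³, and ∇_w maps it to 𝒫_{i,j+1}³. Since V₁ = Sη ∈ 𝒫_{0,0}³, we get 𝒩 ∈ 𝒫_{k−1,k−1}.

In the union of these rings, let 𝔞 be the ideal generated by the variables (6). The ideal I = (H,c)+𝔞³ is stable under ∂_z and ∂_w. By (4), on vectors with entries in 𝔞², covariant and ordinary derivatives agree modulo I. Starting from V₁ ≡ 2QQ\*E⁻²η, we obtain
$$\mathcal N\equiv-(-2)^kE^{-k-1}Q^{(k-1)}Q^{*(k-1)}\pmod I .$$
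Thus 𝒩 = 0 takes the form
$$Q^{(k-1)}(z)\,Q^{*(k-1)}(w)=\Pi, \tag{7}$$
where Π ∈ 𝒫_{k−1,k−1} is universal, and each of its monomials contains H, or c, or at least three factors from (6).

Take δ₀ = δ³ with δ small. For fixed n and 0 ≤ ρ ≤ 1, put
$$\Big\|\sum F_{ij}z^iw^j\Big\|=\sum_{i,j\le n}|F_{ij}|\rho^{i+j}.$$
This seminorm is submultiplicative, is not increased by integration from 0, and satisfies ‖f(z)g(w)‖ = ‖f‖‖g‖. The function μ(ρ) = max_{i<k}‖Q^{(i)}‖ is continuous and nondecreasing, with μ(0) ≤ δ³.

Suppose μ(ρ) ≤ δ. Since
$$u=\int_0^z\!\!\int_0^w(QQ^*e^{-u}-\kappa e^u),$$
we have ‖u‖ ≤ 2δ²e^{‖u‖} at all radii up to ρ. At radius 0 we have ‖u‖ = 0, so continuity gives ‖u‖ ≤ 6δ². Differentiating the integral formula gives, inductively, ‖∂_z^iu‖, ‖∂_w^iu‖ ≤ Cδ² for i < k, with C = C(k).

Now (7) yields ‖Q^{(k−1)}‖² ≤ Cδ³. Integrating, we get μ(ρ) ≤ kδ³+Cδ^{3/2} ≤ δ/2. By continuity, μ(1) ≤ δ. All bounds are independent of n, so we may let n → ∞. ∎

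Fix c and H ≠ 0. As the problem is local, take N³(c) simply connected. Let 𝒮 be the space of germs of oriented surfaces in N³(c) with mean curvature H and 𝒩 = 0. With the usual topology on analytic germs, its components are immersed surfaces, namely the maximal analytic continuations.

*The function Φ is bounded on 𝒮.* Otherwise, take germs with Φ → ∞ and rescale them so that Φ = δ₀. Then H, c → 0. By Lemma 4 and Montel's theorem, a subsequence converges to a solution of (3) with H = c = 0, 𝒩 = 0 and Q ≢ 0. This contradicts Corollary 3.

Rescale once so that Φ ≤ δ₀ on 𝒮. By Lemma 4 and the fundamental theorem of surface theory, every germ extends over the unit disc of its normal coordinate, with |u| ≤ 1. So geodesics from every point extend for a uniform length, and every component of 𝒮 is complete.

Let Ω be the universal cover of a component. For each p ∈ Ω we have a local biholomorphism φ_p: 𝔻 → Ω with φ_p(0) = p, whose pulled-back data satisfy |u_p|, |Q_p| ≤ 1. The image of {|z| ≤ 1/2} contains B(p,2/5).

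If Q ≡ 0, then S is constant. Assume Q ≢ 0. The sphere carries no nonzero holomorphic quadratic differential, so Ω is conformally ℂ or 𝔻.

**Lemma 5.** *No sequence Q_{p_j} tends to 0 locally uniformly on 𝔻.*

*Proof.* Suppose one does. If c ≤ 0, a subsequential limit has S = 2H² > 0 and 𝒩 = 0. This contradicts (2).

Let c > 0. We claim that |Q|/E → 0 uniformly on B(p_j,R) for every R. This holds for R = 2/5. Suppose it holds for R, and take any q_j ∈ B(p_j,R−1/5). Then Q_{q_j} → 0 near 0, hence on {|z| ≤ 1/2} by Vitali's theorem. So the claim holds for R+1/5.

The Gauss curvature therefore tends to κ > 0 on arbitrarily large balls about p_j. But Ω is complete and noncompact, so a minimising ray starts at each p_j. This contradicts the Bonnet–Myers length estimate. ∎

### 3.4. The complexified metric

We now use the global coordinate of Ω. Meromorphic extension of CMC data to (z,w) is a known idea of Dorfmeister and Kobayashi [DK]. We include a proof valid for all κ.

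We use Birkhoff factorisation with parameters (see [PS, Ch. 8]; the dependence on parameters is the analytic Fredholm theorem for the associated Toeplitz operator):

> Let X be a connected complex manifold. Let G: X×ℂ\* → SL₂(ℂ) be holomorphic, with G(x₀,·) = I for some x₀. Off a proper analytic subset of X, there is a unique factorisation G = G₋G₊ in which G₊ and G₋ are holomorphic SL₂(ℂ)-valued functions of λ on ℂ and on ℙ¹∖{0} respectively, and G₋(∞) = I. The factors are meromorphic on X.

**Lemma 6.** *The function 1/E extends holomorphically to Ω×Ω.*

*Proof.* Let 𝒰 be a simply connected neighbourhood of {w = z̄} on which u is holomorphic. By (3), the system F_z = FU, F_w = FU′ is compatible for all λ ∈ ℂ\*, where
$$U=\begin{pmatrix}u_z/4&-\tfrac{\kappa}{2}\lambda^{-1}e^{u/2}\\ \lambda^{-1}Qe^{-u/2}&-u_z/4\end{pmatrix},\qquad U'=\begin{pmatrix}-u_w/4&-\tfrac12\lambda Q^*e^{-u/2}\\ \lambda e^{u/2}&u_w/4\end{pmatrix}.$$
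Solve it on 𝒰 with F = I at a base point. For P = (z,w′) and P′ = (z′,w) in 𝒰, factor
$$G=F(P')^{-1}F(P)=G_-G_+ .$$
Replacing λ by −λ conjugates G by diag(1,−1). By uniqueness, G₊(0) = diag(d,d⁻¹). Here d is meromorphic on 𝒰×𝒰, and d = 1 where P = P′.

We have ∂_{w′}G = GU′(P) and ∂_{z′}G = −U(P′)G. Multiply each identity by G₋⁻¹ on the left and G₊⁻¹ on the right, and compare constant terms in λ. This gives
$$\partial_{w'}\log d=-u_w(P)/4,\qquad \partial_{z'}\log d=-u_z(P')/4 .$$
So the meromorphic function d²e^{(u(P)+u(P′))/2} is locally independent of z′ and w′. It equals E(z,w) where P = P′. Its germs at the points with w′ = z̄ and z′ = w̄ therefore define a meromorphic extension of E to Ω×Ω. Equations (3) and 𝒩 = 0 persist.

Suppose the zero divisor of E has a component. It is not of the form {z₀}×Ω or Ω×{w₀}, since these meet {w = z̄}, where E > 0. At a generic point it thus has a defining function t with t_zt_wQQ\* ≠ 0, and E = tⁿ·(unit) with n ≥ 1. Comparing pole orders in (3) gives n = 2. This contradicts Lemma 2, applied to the ring of holomorphic germs. ∎

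### 3.5. Conclusion

The function β = QQ\*/E is holomorphic on Ω×Ω. By (3),
$$\beta\beta_{zw}-\beta_z\beta_w=\kappa QQ^*\beta-\beta^3. \tag{8}$$
For p, q ∈ Ω, let β_{p,q} dz dw be the pull-back of β dz dw by (φ_p,φ_q\*). It satisfies (8) on 𝔻² with Q_pQ_q\* in place of QQ\*, and |Q_pQ_q\*| ≤ 1.

*The functions β_{p,q} are uniformly bounded on {|z|,|w| ≤ 1/2}.* We use rescaling in the manner of Zalcman and Brody. If the claim fails, apply Lemma 1 to |β_{p,q}|^{1/2}. We get members β_j of the family and points ζ_j with μ_j = |β_j(ζ_j)| → ∞ and |β_j| ≤ 4μ_j on B(ζ_j, jμ_j^{-1/2}). A subsequence of μ_j⁻¹β_j(ζ_j+μ_j^{-1/2}ζ) converges to a bounded entire function on ℂ², hence to a constant b with |b| = 1. Dividing (8) by μ_j³ and passing to the limit gives b³ = 0, a contradiction.

Fix q with Q(q) ≠ 0, and consider the holomorphic vector field
$$Y=E(z,\bar q)^{-1}\partial_z\quad\text{on }\Omega .$$
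Let Y_p be its coefficient in the chart φ_p. Then Q_pY_p equals β_{p,q}(·,0) times a constant independent of p. Hence |Q_pY_p| ≤ C on {|z| ≤ 1/2} for all p.

It follows that Y_p(0) is bounded in p. Indeed, by Lemma 5, every sequence Q_{p_j} has a subsequence converging to a function that is not identically zero. Choose a circle |z| = s < 1/2 avoiding the zeros of the limit, and apply the maximum principle to Y_{p_j}.

So Y has bounded length on the complete surface Ω, and its flow exists for all complex times. Let γ: ℂ → Ω be the orbit of q. It is nonconstant because Y(q) ≠ 0. The holomorphic function
$$Q(Y,Y)=Q(z)/E(z,\bar q)^2$$
is bounded, since its value at p is Q_p(0)Y_p(0)². By Liouville's theorem it is constant on the open set γ(ℂ).

By (3), this gives ∂_zS = 0 at q. As S is real and the points with Q(q) ≠ 0 are dense, S is constant.

The principal curvatures are therefore constant, and (2) excludes c ≤ 0. In 𝕊³ the surface is part of a round sphere or of a product torus.

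- For a sphere, S = 2H², and (2) vanishes exactly when H² = r−1.
- For a non-minimal torus, S = 4H²+2 = (R₁R₂)⁻²−2, and (2) vanishes exactly when 4H² = r−4 > 0.

These are the listed surfaces. They are r-harmonic because the tangential part of (1) vanishes when S is constant. ∎

## 4. A heat equation argument

Call a compact ball B(p,R) ⊂ M *Λ-admissible* if it is one of the following:

- a geodesic ball on which Ric ≥ −Λ;
- an extrinsic ball {|x−x(p)| ≤ R} of an isometric immersion into ℝⁿ, on which |Δx| ≤ Λ.

Let ρ be the corresponding distance from p. For R ≥ 1 put
$$\phi=\frac{\sqrt{1+\rho^2}-1}{\sqrt{1+R^2}-1}.$$
Then φ(p) = 0, φ = 1 where ρ = R, and Δφ ≤ C(m,Λ)/R where ρ < R. In the geodesic case this is Laplacian comparison in Calabi's barrier sense. In the extrinsic case it follows from Δ√(1+ρ²) ≤ m+Λ.

**Lemma 7.** *Given m, k, Λ and θ > 0, there are R₀ and ε > 0 with the following property. Let B(p,R) be Λ-admissible with R ≥ R₀. Let V be a section of a vector bundle with metric connection such that, on the ball, |L^jV| ≤ Λ for 0 ≤ j < k and |L^kV| ≤ ε. Then |L^jV(p)| ≤ θ for 1 ≤ j < k.*

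*Proof.* We choose T, then ε, then R₀ so large that Δφ ≤ ε. For 0 ≤ t ≤ T set
$$Z(t)=\sum_{j<k}\frac{(-t)^j}{j!}L^jV .$$
Then |Z| ≤ Λe^T and (∂_t+L)Z = (−t)^{k−1}L^kV/(k−1)!. Hence (∂_t−Δ)|Z|² ≤ 2Λεe^{2T}. The parabolic maximum principle gives
$$|Z|^2\le \Lambda^2+\Lambda^2e^{2T}(\phi+\varepsilon t)+2\Lambda\varepsilon e^{2T}t .$$
For ε small in terms of T and Λ, we get |Z(p,t)| ≤ 2Λ on [0,T]. Since Z(p,·) is a polynomial of degree less than k, its coefficients satisfy |L^jV(p)| ≤ C(k)ΛT^{-j}. Take T large. ∎

**Proof of Theorem B(1).** Suppose B(p₀,ρ) is compact and |A|(p₀) > 2R(ρ⁻¹+|c|^{1/2}). Apply Lemma 1 to |A| and rescale. We obtain a compact ball B(p,R) with |A|(p) = 1, |A| ≤ 2 on the ball, and |c| ≤ R⁻².

Interior Schauder estimates for the CMC equation bound every covariant derivative of A on B(p,R−1). So Ric, V_j and ∇V_j (j < k) are bounded there in terms of m and r. Equation (1) then gives |V_k| ≤ C(m,r)R⁻². For R large in terms of m and r, Lemma 7 gives 1 = |Lη(p)| ≤ 1/2. This contradiction proves the estimate.

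If M is complete and c = 0, letting ρ → ∞ gives A = 0, which contradicts H ≠ 0. ∎

**Proof of Theorem B(2).** Put P(λ) = λ²−cmλ−2cm²H². For k = 3, the normal part of (1) reads ⟨LP(L)η,η⟩ = 0 pointwise.

If c ≤ 0, integrating gives a vanishing sum of nonnegative terms, one of which is ∫|∇(Sη)|². Then SA = 0, which is impossible.

If c > 0, then P has roots λ₋ < 0 < λ₊. The field V = (L−λ₊)η = (S−λ₊)η is normal, so
$$0=\int_M\langle LP(L)\eta,V\rangle=\int_M\big(|LV|^2-\lambda_-|\nabla V|^2\big).$$
Thus ∇V = 0. Hence (S−λ₊)A = 0 and S = λ₊. ∎

For an r-harmonic immersion x into ℝⁿ, put
$$W=\Delta x,\qquad \Psi=\max_{0\le j<k}|\Delta^jW|^{1/(2j+1)} .$$
Then Δ^kW = 0, and Ψ scales as an inverse length.

**Lemma 8.** *Given m, r, Λ and θ > 0, there is R such that, if Ψ ≤ 2 on a Λ-admissible ball B(p,R), then Ψ(p) ≤ θ.*

*Proof.* Apply Lemma 7 to W on the balls B(q,R/2) with q ∈ B(p,R/2). For j ≥ 1 this gives |Δ^jW| = o(1) uniformly on B(p,R/2) as R → ∞.

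Since W is normal, Σ⟨∇_{e_l}W,e_l⟩ = −|W|², and so |∇W|² ≥ |W|⁴/m. Therefore
$$\Delta|W|^2\ge\tfrac2m|W|^4-o(1)\quad\text{on }B(p,R/2).$$
Let φ be the function above for B(p,R/2). If W(p) ≠ 0, then |W|²−4φ has a positive interior maximum. At that point |W| ≥ |W(p)| and Δ|W|² ≤ o(1). Hence W(p) = o(1) as well. ∎

**Proof of Theorem C(1) and C(2).** Suppose Ψ(p₀) > 0. Apply Lemma 1 to Ψ, using the extrinsic distance in case 1 (extrinsic balls are also used in [AM]) and the intrinsic distance in case 2. Rescale so that Ψ(p) = 1.

Then Ψ ≤ 2 on B(p,R), and this ball is Λ-admissible with Λ independent of R. In case 2 this uses that Ψ(p) ≥ Ψ(p₀) before rescaling. For large R this contradicts Lemma 8. ∎

## 5. Complete surfaces in ℝ³

We prove Theorem C(3). Suppose M is complete, r-harmonic and not minimal. We construct a nonzero polyharmonic normal field on a non-planar minimal surface, and then show that no such field exists.

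Write ∂ = ∂_z and ∂̄ = ∂_{z̄} in an isothermal coordinate. The maps x_l = Δ^l x solve the analytic elliptic system
$$\partial\bar\partial x_l=\tfrac12|\partial x_0|^2x_{l+1},\qquad x_r=0.$$
So x is real analytic [Mo], and W = Δx vanishes on no open set.

**Step 1: a minimal limit.** Apply Lemma 1 to max(|A|,Ψ) with R = j, and rescale so that this function equals 1 at the chosen point p_j. Call the rescaled surface M_j. By Lemma 8, Ψ → 0 uniformly on B(p_j,1). So |A|(p_j) = 1 for large j.

Near p_j, the M_j are graphs over a fixed disc with uniform C² bounds, and x₁,…,x_k are bounded. Suppose the graphs are bounded in C^{s+1,α}, with s ≥ 0. Divergence-form Schauder estimates for Δx_l = x_{l+1} bound x_k,…,x₁ in C^{s+1,α} on smaller discs. The mean curvature equation then bounds the graphs in C^{s+2,α}.

Thus a subsequence converges smoothly to a non-planar minimal surface Σ. On a disc in Σ, use the coordinate of (5). Solutions of the Beltrami equation depend continuously on the coefficient. So on a smaller disc the M_j have isothermal coordinates in which E_j → E and η_j → η smoothly.

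**Step 2: choice of a base point.** On Σ, put $s(w)=\int_{\bar z_0}^wE(z_0,\zeta)\,d\zeta$. We claim that for all but finitely many z₀ ≠ 0:

(∗) *No nonzero ℂ³-valued polynomial in s is parallel to η(z₀,w) for all w near z̄₀.*

Suppose (∗) fails. By (5), η(z₀,w) is parallel to n₀+wn₁ with n₀, n₁ linearly independent. So w = g(s) for a nonconstant rational function g, and
$$1/Q^*(w)=\tfrac12Q(z_0)\,(1+z_0g(s))^2g'(s).$$
Hence 1/Q\* is algebraic. Let P(w,1/Q\*(w)) = 0 be its irreducible equation. It does not depend on z₀, and P(w,0) ≢ 0.

Choose s₁ ∈ ℙ¹ with g(s₁) = −1/z₀. Then g′ is finite at s₁, also when s₁ = ∞. Evaluating at s₁ gives P(−1/z₀,0) = 0. This proves the claim. Fix z₀ ≠ 0 satisfying (∗).

**Step 3: a nonzero limit field.** On M_j put W_l = (Δ/2)^lW. Omitting the index j, we have
$$\partial\bar\partial W_l=EW_{l+1},\qquad W_k=0,\qquad W_0\times\eta=0. \tag{9}$$
Let n = J+k, with J chosen below. Let 𝒥 be the vector of all ∂^iW_l and ∂̄^iW_l with i+l < n, and put X_l = ∂^{n−l}W_l.

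By (9), ∂̄X_l−EX_{l+1} is a linear combination of the ∂^iW_{l′} with i+l′ < n. The same is true of ∂̄∂^iW_l when i ≥ 1 and i+l < n. Applying ∂̄^ν∂ⁿ to W₀×η = 0 therefore gives, uniformly in j,
$$\Big|\sum_{l<k}X_l\times b_{\nu l}\Big|\le C|\mathcal J|\qquad(0\le\nu\le J). \tag{10}$$
Here b₀₀ = η, b_{0l} = 0 for l > 0, and b_{ν+1,l} = ∂̄b_{νl}+Eb_{ν,l−1}, with b_{ν,−1} = 0.

On Σ at z₀, for arbitrary vectors X_l ∈ ℂ³, the sum in (10) is the ν-th derivative at w = z̄₀ of
$$\Big(\sum_{l<k}X_l\,s^l/l!\Big)\times\eta(z_0,w).$$
By (∗), these linear maps of (X₀,…,X_{k−1}) have no common kernel. So for some J, those with ν ≤ J are jointly injective. This injectivity persists uniformly on M_j for large j, on a fixed disc about z₀. There (10) gives |X_l| ≤ C|𝒥|.

The W_l are real, so the first derivatives of 𝒥 are linear combinations of 𝒥, the X_l and their conjugates. Hence |d𝒥| ≤ C|𝒥| on this disc. Since W vanishes on no open set, Gronwall's inequality gives 𝒥(z₀) ≠ 0 and |𝒥| ≤ C|𝒥(z₀)|.

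Divide the W_l by |𝒥(z₀)|. By elliptic estimates for (9), a subsequence converges smoothly, and the limit has |𝒥(z₀)| = 1. We obtain a **nonzero** normal field W on a disc in Σ with Δ^kW = 0.

**Step 4: no such field exists.** Complexify W, and let ℛ be the ring from the proof of Corollary 3. By (5), E is a finite sum of products of holomorphic germs in z and in w. Integrating (9) successively shows that the same holds for the components of W. So they lie in ℛ.

Replace w by −1/w and put t = z−w. Then Δ = −ωt⁻²∂_z∂_w for a unit ω of ℛ. By (5), there is a nonzero F ∈ ℛ such that the components of W span the same space as F, (z+w)F and zwF. For y ∈ ℂ put ξ = z+w−2y. Since ξ²−t² = 4(z−y)(w−y), we have
$$\Delta^k\big((\xi^2-t^2)F\big)=0\quad\text{for every }y. \tag{11}$$

The ring ℛ is the tensor product over ℂ of two fields of germs. It is therefore a free module over ℂ(z)⊗ℂ(w), a localisation of ℂ[z,w] in which t is not a unit. So we can write F = t^{ν₀}F₀ with F₀ ∈ ℛ∖tℛ.

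We claim that Δ^j((ξ²−t²)F) = αξ²+βξ+γ, where α, β, γ are independent of y and
$$\alpha=a_jt^{\nu}\omega^jF_0+O(t^{\nu+1}),\qquad \beta=O(t^{\nu+2}),\qquad \gamma=-b_jt^{\nu+2}\omega^jF_0+O(t^{\nu+3}).$$
Here ν = ν₀−4j, and O(tⁿ) again denotes an element of tⁿℛ. The claim holds for j = 0 with a₀ = b₀ = 1. For the inductive step, use
$$\partial_z\partial_w(\alpha\xi^2+\beta\xi+\gamma)=\alpha_{zw}\xi^2+\big(\beta_{zw}+2(\alpha_z+\alpha_w)\big)\xi+\gamma_{zw}+\beta_z+\beta_w+2\alpha .$$
The operator ∂_z+∂_w annihilates t, so it does not lower the order in t. The claim follows, with
$$a_{j+1}=\nu(\nu-1)a_j,\qquad b_{j+1}=(\nu+2)(\nu+1)b_j+2a_j .$$

Products of consecutive integers are nonnegative, so a_j, b_j ≥ 0. In fact every b_j is positive. If a_j > 0, then clearly b_{j+1} > 0. If a_j = 0, an earlier exponent was 0 or 1, so ν ≤ −3 and b_{j+1} ≥ 2b_j > 0.

Thus γ ≠ 0 for j = k. But (11) holds for every y, which forces γ = 0. This contradiction proves Theorem C(3). ∎
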